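\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Enl}{\mathrm{Enlace}}
\newcommand{\Tou}{\mathrm{Tourne}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Commuting homeomorphisms and invariant measures]{Commuting homeomorphisms of the plane and invariant measures: a proof without transverse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'eguin, Le Calvez, Firmo and Miernowski proved that a plane homeomorphism which preserves a finite measure, and whose fixed points satisfy two linking conditions, has a compact set of fixed points invariant under its measure-preserving centralizer. We give a short proof of their theorem. The only result of surface dynamics that it uses is Franks' lemma on chains of free disks.
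\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of \cite{BLFM}. That theorem is a tool for finding common fixed points of commuting maps of surfaces, and we first recall its background.

\subsection{Results of Lefschetz type}
Lima \cite{Lima} proved that every action of $\RR^n$ on a closed surface of non-zero Euler characteristic has a fixed point. Bonatti \cite{Bonatti} obtained the same conclusion for actions of $\ZZ^n$ generated by diffeomorphisms $C^1$-close to the identity. On the sphere, closeness to the identity was replaced by the vanishing of an invariant in $\ZZ/2\ZZ$, by Handel \cite{Handel92} for two generators and by Franks, Handel and Parwani \cite{FHP} in general.

\subsection{A result of Brouwer type}
It is also shown in \cite{FHP} that finitely many commuting orientation-preserving $C^1$-diffeomorphisms of the plane have a common fixed point as soon as they preserve a non-empty compact set. The theorem below produces such a set from an invariant measure.

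\subsection{Statement of the theorem}
We identify $\RR^2$ with $\CC$, put $\SS^2=\CC\cup\{\infty\}$, and measure arguments in turns, so that $\arg$ takes values in $\RR/\ZZ$. Let $f$ be an orientation-preserving homeomorphism of $\CC$ and $I=(f_t)_{t\in[0,1]}$ an isotopy from the identity to $f$. For $z\neq z'$, let $\Enl_I(z,z')$ be the variation of the argument of $t\mapsto f_t(z)-f_t(z')$. For $z$ near infinity, let $\Tou_I(z)$ be that of $t\mapsto f_t(z)$. Changing $I$ adds the same integer to both functions, so the following conditions depend only on $f$.

\smallskip
\noindent\textbf{(P1)} $\Enl_I$ is bounded on pairs of distinct fixed points.

\noindent\textbf{(P2)} $\Tou_I$ is constant on the fixed points outside some compact set.

\begin{thm}[B\'eguin, Le Calvez, Firmo, Miernowski]\label{t.main}
Let $f$ be an orientation-preserving homeomorphism of the plane satisfying (P1) and (P2). Suppose that $f$ preserves a finite Borel measure $\mu$ whose support is not contained in $\Fix(f)$.

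\smallskip
\noindent\textbf{1 -} Some non-empty compact subset of $\Fix(f)$ is invariant under all homeomorphisms of the plane that commute with $f$ and preserve $\mu$.

\smallskip
\noindent\textbf{2 -} If $f$ extends to a $C^1$-diffeomorphism of $\SS^2$, some non-empty compact subset of $\Fix(f)$ is invariant under all homeomorphisms of the plane that commute with $f$.
\end{thm}

\subsection{Relation to earlier arguments}
We keep the strategy of \cite{BLFM}: find a fixed point around which orbits rotate, and show that the centralizer cannot send it far away. The hard part is to find this point. In \cite{BLFM} this rests on Le Calvez's equivariant foliated Brouwer theorem \cite{LC05} and on Jaulent's theorem \cite{Jaulent}, followed by a case analysis of the limit sets of a leaf. We use neither theorem. Instead we deduce from Franks' lemma that $k$ returns to a free disk wind at least $k/2$ times in total around some fixed point. In the proof, one hyperbolic geodesic does the work of a leaf. A second simplification is to apply Franks' lemma to a disk carrying almost all of the measure, which replaces the dominated convergence argument of \cite{BLFM}.

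No statement of \cite{BLFM} is assumed, but Fact~\ref{f.conj}, Lemma~\ref{l.speed} and the arc used in \S\ref{ss.C1} are adapted from that paper. Other ingredients have precedents too. The linking of periodic orbits with fixed points was established by Le Calvez \cite{LC05,LC08}, whose idea of following a winding number along a leaf we imitate; see \cite{Wang} for related results on measures. Connected futures and pasts come from Brouwer's translation arcs and from the brick decompositions of Sauzet and Le Calvez (see \cite[\S4]{LC21}). Comparing orbits through their ends on the circle at infinity goes back to Handel \cite{Handel99} and Franks \cite{Franks96}; see also \cite{GM}. To our knowledge, the argument of Section~\ref{s.link} is new.

\subsection{A question}
It is asked in \cite{BLFM} whether the hypotheses at infinity can be dropped. We do not answer this. In our proof (P1) enters only through Lemma~\ref{l.speed}, and (P2) only through \eqref{e.far}.

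\subsection{Plan of the article}
Section~\ref{s.red} reduces the theorem to a proposition on winding numbers. Section~\ref{s.prop} describes these numbers and Section~\ref{s.tools} lists the tools. The proposition is proved in Sections~\ref{s.link} and~\ref{s.end}.

\section{A statement about winding numbers around fixed points}\label{s.red}

Let $f$ and $\mu$ be as in the theorem, and put $F=\Fix(f)$. A set is \emph{free} for a map if it is disjoint from its image. Fix a round open disk $U$, centred at a non-fixed point of the support of $\mu$, whose closure is free. Then $\mu(U)>0$, so a positive iterate of $U$ meets $U$, and $F\ne\emptyset$ by Franks' lemma (Theorem~\ref{t.franks}). If $F$ is compact, it is the set we want. We therefore assume from now on that $F$ is unbounded.

By (P2) we can choose $I$ so that $\Tou_I$ vanishes on the fixed points near infinity. Write $L=\Enl_I$. This function is symmetric, and is a continuous determination of $\arg\frac{f(z)-f(z')}{z-z'}$. If $c\in F$ is given and $a\in F$ is far enough, the loops $f_t(a)-f_t(c)$ and $f_t(a)$ are homotopic in $\CC^*$. Hence
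\begin{equation}\label{e.far}
\text{for each $c\in F$,\quad $L(c,a)=0$ for all $a\in F$ outside a compact set.}
\end{equation}

A \emph{disk} will be the image of a round open disk under a homeomorphism of the plane. A \emph{return} to a disk $V$ is a pair $r=(z,n)$ with $n\ge1$ and $z,f^n(z)\in V$. Its \emph{winding number} around $a\in F\setminus\overline V$ is the integer
\[
w^V_a(r)=\sum_{i=0}^{n-1}L(f^i(z),a)+\theta(z)-\theta(f^n(z)),
\]
where $\theta$ is a continuous determination of $\arg(\,\cdot-a)$ on $V$. We write $w_a$ for $w_a^U$. If $z\in U$ returns to $U$ infinitely often, its \emph{rotation number} $\rho_a(z)$ is the limit of $w_a(z,n)/n$ along the return times, when this limit exists.

\begin{prop}\label{p.main}\leavevmode
\begin{enumerate}
\item For any returns $r_1,\dots,r_k$ to $U$, distinct or not, there is $a\in F$ with $|w_a(r_1)+\dots+w_a(r_k)|\ge k/2$.
\item There is $a\in F$ such that $\rho_a$ exists and is non-zero on a subset of $U$ of positive measure.
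\item For such a point $a$, the points $g(a)$, where $g$ commutes with $f$ and preserves $\mu$, form a bounded set.
\item If $f$ extends to a $C^1$-diffeomorphism of $\SS^2$, the points $g(a)$, where $g$ commutes with $f$, form a bounded set.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.main} assuming Proposition~\ref{p.main}]
The sets in (3) and (4) are the orbits of $a$ under the two groups in the theorem. Their closures are non-empty, compact, invariant and contained in $F$.
\end{proof}

\section{Another definition and two properties of the winding number}\label{s.prop}

For $a\in F$, consider the universal covering $\zeta\mapsto a+e^{2i\pi\zeta}$ of $\CC\setminus\{a\}$. Let $\wt f_a$ be the lift of $f$ such that $\mathrm{Re}(\wt f_a(\wt z)-\wt z)=L(z,a)$ whenever $\wt z$ lifts $z$. If $(z,n)$ is a return to $V$, and $\wt z$ lies in a lift $\wt V$ of $V$, then
\begin{equation}\label{e.lift}
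\wt f_a^{\,n}(\wt z)\in\wt V+w^V_a(z,n).
\end{equation}
So winding numbers add when returns are concatenated. Moreover $\wt V$ is bounded, so for any continuous real function $\vartheta$ with $\vartheta(\zeta+1)=\vartheta(\zeta)+1$,
\begin{equation}\label{e.theta}
w^V_a(z,n)=\vartheta(\wt f_a^{\,n}(\wt z))-\vartheta(\wt z)+O(1),
\end{equation}
uniformly over all returns to $V$.

\begin{fact}\label{f.conj}
If $g$ commutes with $f$, then $w^{g(V)}_{g(a)}(g(z),n)=\pm w^V_a(z,n)$.
\end{fact}

\begin{proof}
By \eqref{e.far}, $\wt f_a$ is the only lift of $f$ that fixes the preimages of all distant points of $F$. So a lift $\wt g$ of $g:\CC\setminus\{a\}\to\CC\setminus\{g(a)\}$ conjugates $\wt f_a$ to $\wt f_{g(a)}$. Since $\wt g(\zeta+1)=\wt g(\zeta)\pm1$, the claim follows from \eqref{e.lift}.
\end{proof}

The next fact holds for any homeomorphism and any isotopy.

\begin{fact}\label{f.far}
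Let $B,B'$ be round disks with $B\cup f(B)\subset B'$. Let $c\in F\cap B$ and $a\in F\setminus\overline{B'}$ satisfy $L(c,a)=0$. If $(z,n)$ is a return to a disk $V\subset B$ and $z,f(z),\dots,f^n(z)$ all lie in $B$, then $w^V_a(z,n)=0$.
\end{fact}

\begin{proof}
Define $\theta$ on all of $B'$. On $B$, the function $L(\,\cdot\,,a)-\theta\circ f+\theta$ is continuous, integer-valued and zero at $c$. So it vanishes, and the sum defining $w_a^V$ telescopes.
\end{proof}

\section{Tools}\label{s.tools}

\begin{thm}[Franks' lemma {\cite[Proposition 1.3]{Franks88}}]\label{t.franks}
Let $\phi$ be an orientation-preserving homeomorphism of the plane. Let $V_0,V_1,\dots,V_s=V_0$, with $s\geq 1$, be free open sets homeomorphic to the plane, any two of which are equal or disjoint. If, for each $j<s$, some positive iterate of $V_j$ meets $V_{j+1}$, then $\phi$ has a fixed point.
\end{thm}

By (P1), fix an integer $M$ that bounds $|L|$ on pairs of distinct fixed points.

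\begin{lem}\label{l.speed}
Let $V$ be a disk and $a\in F\setminus\overline V$. Suppose that all returns to $V$ of the form $(z,1)$, if any, have winding number $0$ around $a$. Then any two returns $(z,n)$ and $r_0$ satisfy
\[
|w^V_a(z,n)|\le\big(M+1+|w^V_a(r_0)|\big)\,n .
\]
\end{lem}

\begin{proof}
Put $p=M+1+|w_a^V(r_0)|$ and suppose that $w^V_a(z,n)>pn$; the other sign is symmetric. The translates $\wt V+j$, $j\in\ZZ$, are disjoint, and by hypothesis they are free for $\phi=\wt f_a-p$. By \eqref{e.lift}, a positive iterate of $\wt V$ under $\phi$ meets $\wt V+s$ and another meets $\wt V-s_0$, for some integers $s,s_0>0$. Taking $s_0$ steps of the first kind and $s$ of the second closes a chain. So $\phi$ has a fixed point. It projects to some $c\in F$ with $L(c,a)=p>M$, a contradiction.
\end{proof}

We also use the theorems of Poincar\'e, Kac and Birkhoff from ergodic theory, and three classical facts about surfaces.

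\begin{enumerate}
\item[(T1)] An orientation-preserving homeomorphism of $\SS^2$ fixing three given points is a uniform limit of such homeomorphisms with finitely many fixed points. (Approximate it by a diffeomorphism \cite{Munkres}, restore the three points by a M\"obius map, make them non-degenerate, and use transversality elsewhere.)
\item[(T2)] Such a homeomorphism $h$ is joined to the identity by an isotopy fixing the three points (normalize by M\"obius maps an isotopy given by \cite{Kneser}). Suppose that an isotopy from the identity to $h$ fixes a finite set $X$, and that the trajectory of $y\in\Fix(h)\setminus X$ is contractible in $\SS^2\setminus X$. Then another such isotopy fixes $X\cup\{y\}$, because evaluation at $y$ is a fibration \cite[\S4.2]{FM}.
\item[(T3)] If $X$ is finite with at least three points, $\SS^2\setminus X$ has a complete hyperbolic metric whose ends are funnels. Every non-trivial deck transformation of its universal cover $\HH$ is then a translation along an axis. Two such axes with a common endpoint coincide, and no deck transformation reverses one.
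\end{enumerate}

\section{Proof of assertion (1)}\label{s.link}

Write $r_i=(z_i,n_i)$. By \eqref{e.far}, choose distinct $c_0,c_1\in F$ with $L(c_0,c_1)=0$.

\subsection{Reduction to finitely many fixed points}
By (T1), approximate $f$ by a homeomorphism $h$ of $\SS^2$ that fixes $c_0,c_1,\infty$ and has finitely many fixed points. If $h$ is close enough to $f$, then $\overline U$ is free for $h$ and the $r_i$ are returns for $h$. Among the subsets of $\Fix(h)$ that contain $c_0,c_1,\infty$ and are fixed by some isotopy from the identity to $h$, choose a maximal one, $X$. Use such an isotopy to define $L^h$ and $w^h$. We will prove:

\begin{lem}\label{l.finite}
There is $a_h\in X\setminus\{\infty\}$ with $|\sum_i w^h_{a_h}(r_i)|\ge k/2$.
\end{lem}

This implies (1). Indeed, take a round disk $B$ containing $c_0$, $U$ and the orbit segments of the $r_i$, and a round disk $B'\supset\overline B\cup f(\overline B)$. These inclusions persist for $h$ near $f$. The isotopy fixes $X$, so $L^h$ vanishes on pairs of points of $X\setminus\{\infty\}$, and Fact~\ref{f.far} forces $a_h\in\overline{B'}$. Hence $a_h$ converges to some $a\in F$ along a sequence $h\to f$. The continuous determinations $L^h$ and $L$ both vanish at $(c_0,c_1)$, and the space of pairs of distinct points is connected, so $L^h\to L$ locally uniformly. Since $a$ lies neither in $\overline U$ nor on the orbit segments, $w^h_{a_h}(r_i)\to w_a(r_i)$.

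\medskip
We turn to the lemma. Give $S=\SS^2\setminus X$ a metric as in (T3), and let $\Pi$ be the deck group of $\HH\to S$. Lifting the isotopy gives a lift $\wt h$ of $h$ that commutes with $\Pi$. By (T2) and the maximality of $X$, \emph{$\wt h$ has no fixed point}.

Fix a lift $\wt U$ of $U$, and let $\wt z_i\in\wt U$ lift $z_i$. Define $T_i\in\Pi$ by $\wt h^{n_i}(\wt z_i)\in T_i\wt U$, and put $T=T_1\cdots T_k$. The trajectory of $z_i$ up to time $n_i$, closed up inside $U$, is a loop that represents $T_i$ and winds $w^h_a(r_i)$ times around each $a\in X\setminus\{\infty\}$. So any loop representing $T$ winds $\sum_iw^h_a(r_i)$ times around $a$.

\subsection{A connected future and a connected past}

\begin{lem}\label{l.arc}
There is a half-open arc $E\subset\HH$ which projects injectively to $S$, is free for $\wt h$, contains the points $\wt z_i$ and $T_i^{-1}\wt h^{n_i}(\wt z_i)$, and is such that $E\cup\wt h(E)$ is path-connected.
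\end{lem}

\begin{proof}
Choose a non-fixed point $y$ so close to $c_0$ that its trajectory stays in a small punctured disk $D\subset S\setminus\overline U$ around $c_0$. In the annulus $D$, this trajectory is homotopic to a simple arc from $y$ to $h(y)$ (a spiral, in suitable polar coordinates). Take also a simple arc in $U$ through all the points $z_i$ and $h^{n_i}(z_i)$. Join the two arcs by a third to obtain a simple arc in $S$ that begins with the one in $U$. Let $\sigma:[0,1]\to\HH$ be its lift starting in $\wt U$.

The initial part of $\sigma$ is free. The whole of $\sigma$ is not, since it contains a lift of $y$ and its image under $\wt h$. Let $t$ be the least parameter for which $\sigma([0,t])$ is not free, and put $E=\sigma([0,t))$. Then $E$ is free and contains the required points. As $\wt h$ has no fixed point, either $\sigma(t)\in\wt h(E)$ or $\wt h(\sigma(t))\in E$. In both cases $E\cup\wt h(E)$ is path-connected.
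\end{proof}

Let $\Sigma\subset\Pi$ be the semigroup generated by the elements $Q$ such that $\wt h^m(E)$ meets $QE$ for some $m\ge1$. It contains $T_1,\dots,T_k$, and
\begin{equation}\label{e.one}
1\notin\Sigma .
\end{equation}
Indeed, suppose that $Q_1\cdots Q_s=1$ for some generators $Q_j$. The intersections defining the $Q_j$ are already realized by a compact subarc of $E$. A thin open neighbourhood $V$ of this subarc is homeomorphic to the plane, free, and disjoint from its translates. The sets $Q_1\cdots Q_jV$, $0\le j\le s$, then satisfy the hypotheses of Franks' lemma, which is impossible since $\wt h$ has no fixed point.

Define the \emph{future} $A$ and the \emph{past} $R$ by
\[
A_0=\bigcup_{m\ge1}\wt h^m(E),\quad R_0=\bigcup_{m\ge0}\wt h^{-m}(E),\quad
A=\!\!\bigcup_{P\in\Sigma\cup\{1\}}\!\!PA_0,\quad R=\!\!\bigcup_{P\in\Sigma\cup\{1\}}\!\!P^{-1}R_0 .
\]
For $P\in\Sigma$ we have $PA\subset A$ and $P^{-1}R\subset R$. By Lemma~\ref{l.arc}, $A_0$ and $R_0$ are path-connected. For a generator $Q$ of $\Sigma$, the set $A_0$ meets $QA_0$ and $R_0$ meets $Q^{-1}R_0$. Hence \emph{$A$ and $R$ are path-connected}. Finally, for every $Q\in\Pi$,
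\begin{equation}\label{e.meet}
A\cap QR\neq\emptyset\ \Longrightarrow\ Q\in\Sigma .
\end{equation}
Indeed, if $PA_0$ meets $QP'^{-1}R_0$, then $P^{-1}QP'^{-1}$ is a generator of $\Sigma$. In particular $A\cap R=\emptyset$.

\subsection{The circle at infinity}
By \eqref{e.one}, $T\ne1$. Let $\gamma$ be its axis, oriented from the repelling point $\gamma^-$ to the attracting point $\gamma^+$. From now on an \emph{axis} means an oriented geodesic $\alpha=Q\gamma$ with $Q\in\Pi$, and $\alpha^\pm=Q\gamma^\pm$. Put
\[
\Lambda^+=\{P\gamma^+ : P\in\Sigma\},\qquad \Lambda^-=\{P^{-1}\gamma^- : P\in\Sigma\}.
\]
These sets contain $\gamma^+$ and $\gamma^-$ respectively, and are disjoint by (T3). Two pairs of points of $\partial\HH$ are \emph{linked} if the four points are distinct and alternate. Two paths in $\HH$ whose ends converge to linked pairs must meet.

\begin{lem}\label{l.circle}\leavevmode
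\begin{enumerate}
\item[(a)] No pair in $\Lambda^+$ is linked with a pair in $\Lambda^-$.
\item[(b)] If the ends of an axis $\alpha$ are linked with a pair in $\Lambda^+$, then $\alpha^+\in\Lambda^+$.
\item[(c)] If some axis crosses $\gamma$, then $\Lambda^+$ and $\Lambda^-$ each have at least two points.
\end{enumerate}
\end{lem}

\begin{proof}
Join a point $x\in A$ to $Tx$ by a path in $A$. The images of this path under the $T^n$, $n\in\ZZ$, form a path $\beta_A$ that stays at bounded distance from $\gamma$ and runs from $\gamma^-$ to $\gamma^+$. It lies in $\bigcup_nT^nA$, and its forward half lies in $A$. In the same way we obtain a path $\beta_R\subset\bigcup_nT^nR$ from $\gamma^-$ to $\gamma^+$ whose backward half lies in $R$. Translating these halves, and using that $A$ and $R$ are path-connected, we see that any two points of $\Lambda^+$ are the ends of a path in $A$, and any two points of $\Lambda^-$ are the ends of a path in $R$.

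Since $A\cap R=\emptyset$, this gives (a). In (b), write $\alpha=Q\gamma$. Then $Q\beta_R$ meets $A$, so $QT^n\in\Sigma$ for some $n$ by \eqref{e.meet}, and $\alpha^+=QT^n\gamma^+\in\Lambda^+$. In (c), if $Q\gamma$ crosses $\gamma$, then $Q\beta_R$ meets $\beta_A$, so some $P=T^mQT^n$ lies in $\Sigma$. As $P\gamma$ crosses $\gamma$, we have $P\gamma^+\ne\gamma^+$ and $P^{-1}\gamma^-\ne\gamma^-$.
\end{proof}

Let $\Gamma$ be the closed geodesic representing $T$, which may be multiply covered. Its lifts are indexed by the cosets $Q\langle T\rangle$, and run along the axes $Q\gamma$. For $1\le i\le k$, put $P_i=T_1\cdots T_i$ and $\gamma_i=P_i^{-1}\gamma$. Since $P_i$ and $P_i^{-1}T^2$ lie in $\Sigma$,
\[
\gamma_i^-\in\Lambda^-\quad\text{and}\quad\gamma_i^+\in\Lambda^+ .
\]
In the sequence $\dots,T^nP_1,\dots,T^nP_k,T^{n+1}P_1,\dots$, each term is the previous one multiplied on the right by some $T_j$. By \eqref{e.one} its terms are all distinct. So the cosets $P_i^{-1}\langle T\rangle$ are distinct: \emph{the axes $\gamma_i$ carry at least $k$ lifts of $\Gamma$}.

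\subsection{A geodesic crossed in only one direction}
Call \emph{faces} the components of $\SS^2\setminus\Gamma$. Let $W$ be the winding number of $\Gamma$, with $W(\infty)=0$. It is constant on each face and takes finitely many values. We view it also as a function on $\HH$, where it jumps by $\pm1$ across each lift of $\Gamma$ according to the direction of crossing. We claim that there is a geodesic segment $\delta\subset\HH$ such that:
\begin{enumerate}
\item[(i)] every $\gamma_i$ crosses $\delta$;
\item[(ii)] all the axes that meet $\delta$ cross it in the same direction;
\item[(iii)] each endpoint of $\delta$ projects into a face containing a point of $X$.
\end{enumerate}
The values of $W$ at these two points of $X$ then differ by at least $k$. One of them has $|W|\ge k/2$, and Lemma~\ref{l.finite} follows. It remains to find $\delta$.

\medskip
\noindent\emph{First case: some axis $Q\gamma$ crosses $\gamma$.}
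By (a) and (c), $\Lambda^+$ is contained in a closed arc $J\subset\partial\HH$ whose endpoints are distinct and lie in $\overline{\Lambda^+}$, and whose interior misses $\Lambda^-$. By (b),
\begin{equation}\label{e.exit}
\text{no axis $\alpha$ has $\alpha^-$ in the interior of $J$ and $\alpha^+$ outside $J$.}
\end{equation}
Moreover, no axis $\alpha$ ends at an endpoint $\xi$ of $J$. Indeed, $Q\gamma$ and $Q^{-1}\gamma$ cross $\gamma$ in opposite directions, so $\alpha$ too is crossed by axes in both directions. Translating these along $\alpha$ towards $\xi$, we would get an axis contradicting \eqref{e.exit}.

Let $\ell$ be the geodesic joining the endpoints of $J$. By the above, every $\gamma_i$ crosses $\ell$, and all the axes that meet $\ell$ cross it in the same direction. So $W$ is monotone along $\ell$. As $W$ is bounded, there are finitely many crossings, and each of the two tails of $\ell$ projects into a single face. Since $\Gamma$ is connected, every face is simply connected. A face containing no point of $X$ is therefore the interior of a compact geodesic polygon of $S$; its lifts are bounded and cannot contain a tail of $\ell$. Thus a long segment of $\ell$ satisfies (i)--(iii).

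\medskip
\noindent\emph{Second case: no axis crosses $\gamma$.}
Then $\Gamma$ runs along a simple closed geodesic. This curve is not contractible in $S$, so both faces contain points of $X$, and (iii) holds for any segment with endpoints off the axes. If the $\gamma_i$ all coincide, take a short transversal.

Otherwise, by (a), the points $\gamma_i^-$ and the points $\gamma_i^+$ lie in two disjoint arcs. The $\gamma_i$, which do not cross each other, are thus linearly ordered and directed alike. Let $\delta$ be a slight extension of a segment joining the two extreme ones, $\gamma_i$ and $\gamma_j$. Any other axis $\alpha$ that meets $\delta$ separates $\gamma_i$ from $\gamma_j$. So one end of $\alpha$ lies between $\gamma_i^+$ and $\gamma_j^+$, and the other between $\gamma_i^-$ and $\gamma_j^-$. By (b), $\alpha^+\in\Lambda^+$, and by (a), $\alpha^+$ is the first of these ends. So $\alpha$ is directed like $\gamma_i$, and (i)--(iii) hold. \qed

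\section{Proof of assertions (2), (3) and (4)}\label{s.end}

\subsection{Assertion (2)}
Fix a return $r_0$ to $U$. The function $a\mapsto w_a(r_0)$ is continuous on $F$, and vanishes near infinity by \eqref{e.far} and Fact~\ref{f.far}. So it is bounded, and Lemma~\ref{l.speed} gives a constant $C$ such that $|w_a(z,n)|\le Cn$ for all $a\in F$ and all returns to $U$.

Let $\tau$ be the first return time to $U$, which is integrable by Kac's lemma, and put $u_a(z)=w_a(z,\tau(z))$. For given $n$, the integer $w_a(z,n)$ is constant on each component of $U\cap f^{-n}(U)$. So, up to a null set, $U$ is a countable disjoint union of Borel sets $U_j$ on which $\tau$ and all the $u_a$ are constant. Pick $z_j\in U_j$. By (1),
\[
\sup_{a\in F}\Big|\sum_jm_j\,u_a(z_j)\Big|\ \ge\ \frac12\sum_jm_j
\]
for every finitely supported family of integers $m_j\ge0$. By homogeneity and continuity this holds for real $m_j\ge0$. It then holds for $m_j=\mu(U_j)$, because $|u_a|\le C\tau$ makes the series converge uniformly in $a$. Hence $\int_Uu_a\,d\mu\ne0$ for some $a\in F$.

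By Birkhoff's theorem for the first return map, the averages of $u_a$ and $\tau$ have finite limits $u_a^*$ and $\tau^*\ge1$ almost everywhere on $U$, and $\int_Uu_a^*\,d\mu\neq0$. So $\rho_a=u_a^*/\tau^*$ exists almost everywhere, and is non-zero on a set of positive measure. \qed

\subsection{Assertion (3)}
Choose $\varepsilon>0$ such that $Z=\{z\in U:|\rho_a(z)|\ge\varepsilon\}$ has positive measure. Choose a round disk $B$, containing some $c\in F$, so large that $\eta=\mu(\CC\setminus B)$ satisfies
\begin{equation}\label{e.eta}
\varepsilon\,(\mu(Z)-\eta)>2(M+1)\,\eta .
\end{equation}
By \eqref{e.far} and Fact~\ref{f.far}, there is a compact set $K\supset\overline B$ such that every return $(z,1)$ to $B$ has winding number $0$ around every point of $F\setminus K$. Let $g$ commute with $f$ and preserve $\mu$. We show that $g(a)\in K$.

Suppose not, and put $V=g^{-1}(B)$. By Fact~\ref{f.conj}, every return $(z,1)$ to $V$ has winding number $0$ around $a$. Lemma~\ref{l.speed}, with $r_0=(g^{-1}(c),1)$, gives $|w^V_a(z,n)|\le(M+1)n$. Now cut a return to $V$ into first returns. Those of length $1$ contribute nothing, and one of length $m\ge2$ contains $m-1\ge m/2$ points outside $V$. Hence
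\[
|w^V_a(z,n)|\le2(M+1)\,\#\{0\le i<n: f^i(z)\notin V\}.
\]
Almost every $z\in Z\cap V$ returns infinitely often to $U\cap V$. Along these returns $w^V_a-w_a$ is bounded, by \eqref{e.theta}. So $\varepsilon\le2(M+1)\chi^*$ almost everywhere on $Z\cap V$, where $\chi^*$ is the Birkhoff average of the indicator function of $\CC\setminus V$. Since $g$ preserves $\mu$, we have $\int\chi^*d\mu=\eta$ and $\mu(Z\cap V)\ge\mu(Z)-\eta$. Integrating contradicts \eqref{e.eta}. \qed

\subsection{Assertion (4)}\label{ss.C1}
Fix $z\in U$ with $\rho_a(z)\ne0$, and an integer $q>3/|\rho_a(z)|$. Identify the differentiable sphere with the Riemann sphere by a diffeomorphism, in such a way that the point at infinity of our plane has coordinate $x=0$. Let $H$ denote $f^q$ in this coordinate. For fixed points $b\to0$ we have $b=H(b)=DH(0)b+o(|b|)$. Since $DH$ is continuous,
\[
\frac{d}{dt}H(tb)=DH(tb)\,b=b+o(|b|)\quad\text{uniformly in }t\in[0,1].
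\]
So, for all $b\in F$ near infinity, $\mathrm{Re}(H(tb)/b)$ increases strictly from $0$ to $1$. In the coordinate $u=x/(x-b)\in\CC^*$ on the plane minus $b$, this implies that
\begin{equation}\label{e.arc}
\text{the image of $\{u<0\}$ under $f^q$ is disjoint from $\{u>0\}$.}
\end{equation}
It suffices to show that \eqref{e.arc} fails for $b=g(a)$ whenever $g$ commutes with $f$.

Suppose that it holds. On the universal cover of $\CC\setminus\{a\}$, let $\vartheta$ be a continuous determination of $\pm\arg(u\circ g)$, with the sign chosen so that $\vartheta(\zeta+1)=\vartheta(\zeta)+1$. Put $\phi=\wt f_a^{\,q}$ and $N=\{|\vartheta|\le1/2\}$. By \eqref{e.arc}, $\phi(\partial N)$ misses the lines $\{\vartheta=j\}$, $j\in\ZZ$. Such a line, if it meets $\phi(N)$, therefore lies in $\phi(\mathrm{int}\,N)$. This set is disjoint from its integer translates, so it contains at most one of the lines. Hence the connected set $\phi(N)$ lies in a strip $\{|\vartheta-j|<1\}$.

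The periodic function $\vartheta\circ\phi-\vartheta$ thus takes its values in an interval of length $3$. It vanishes somewhere, since $\wt f_a$ has fixed points by \eqref{e.far}. So its absolute value is at most $3$, and \eqref{e.theta} gives $|w_a(z,n)|\le3n/q+O(1)$ along the returns of $z$ to $U$. Therefore $|\rho_a(z)|\le3/q$, contrary to the choice of $q$. \qed

\end{document}
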